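\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Quot{{\rm Quot}}
\def\Gal{{\rm Gal}}
\def\card{\operatorname{card}}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\alp{\alpha}
\def\frm{{\mathfrak m}}
\def\frq{{\mathfrak q}}

\begin{document}

\title{Hilbertian and Henselian quotient fields of complete domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quotient field of a closed unbounded subring of a complete valued field is either Hilbertian or Henselian. This determines all domains $R$ for which $\Quot(R[[X]])$ is Hilbertian: they are those with $\bigcap_n a^nR=0$ for some $a\neq0$. The proof rests on a form of Weissauer's theorem without finiteness conditions, which accounts for every Hilbertian field up to elementary equivalence. It also shows that the absolute Galois group of $\Quot(R[[X]])$ is semi-free for every generalized Krull domain $R$ that is not a field.
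\end{abstract}
\maketitle

\section{Introduction}

A field $F$ is called {\bf Hilbertian} \cite[Chapters 12--13]{FJ} if for every irreducible $f\in F[T,Y]$, separable and of positive degree in $Y$, there are infinitely many $\tau\in F$ such that $f(\tau,Y)$ is irreducible. It is {\bf fully Hilbertian} \cite[Theorem 1.1]{BP} if, whenever such an $f$ is absolutely irreducible, there are $\card F$ such elements $\tau$, and roots $y_\tau$ of $f(\tau,Y)$, for which the fields $F(y_\tau)$ are linearly disjoint over $F$.

Complete valued fields, and more generally Henselian fields, are never Hilbertian. The quotient field of a complete domain, on the other hand, often is, and much of its Galois theory depends on this. Indeed, such a field is ample \cite{Pop2,FP1}, and over an ample Hilbertian field all finite split embedding problems are solvable \cite{Pop1}. Over an ample fully Hilbertian field they have as many independent solutions as possible, that is, the absolute Galois group is {\bf semi-free} \cite[Theorem 1.6]{BP}. For complete local Noetherian domains of dimension at least 2, semi-freeness is due to Harbater and Stevenson \cite{HS} in the case of $K[[X,Y]]$, and to Paran \cite{Par} and Pop \cite{Pop2} in general.

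In the Noetherian case Hilbertianity is supplied by Weissauer's theorem on generalized Krull domains of dimension at least 2 \cite{Ws}, \cite[Theorem 15.4.6]{FJ}. These domains are defined by a family of real valuations, of which only finitely many are non-zero at any given non-zero element. Jarden asked whether $R[[X]]$ is a generalized Krull domain when $R$ is, and whether its quotient field is Hilbertian \cite[Problem 15.5.9]{FJ}. Paran and Temkin \cite{PT} showed that the finiteness condition breaks down in $R[[X]]$, so the first answer is negative. Building on work of Klein \cite{Kl}, Fehm and Paran \cite{FP2} extended Weissauer's criterion to a wider class of domains and gave a positive answer to the second question. Their result covers every $R$ that lies in a real valuation ring of its quotient field.

We show that behind these results there is a dichotomy which needs no finiteness condition. {\it If $B$ is a closed unbounded subring of a complete valued field, then $\Quot(B)$ is either Hilbertian or Henselian. It is Hilbertian exactly when $\bigcap_n a^nB=0$ for some $0\ne a\in B$} (Theorem \ref{dichth}). In the archimedean case, ``Henselian'' is to be read as ``real closed or algebraically closed''. The case $\mathbb Z\subset\mathbb R$ is Hilbert's irreducibility theorem. The dichotomy also applies to every Banach algebra with a multiplicative norm over a complete valued field, such as a perfectoid Tate algebra, and to every domain that is complete with respect to a prime element. It fails for arbitrary adically complete domains (Example \ref{counterex}).

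For power series we get a complete answer. {\it For an arbitrary domain $R$, the field $\Quot(R[[X]])$ is Hilbertian if and only if $\bigcap_n a^nR=0$ for some $0\ne a\in R$} (Theorem \ref{mainth}). If $R$ lies in a real valuation ring of its quotient field, as in Jarden's problem, we prove that $\Quot(R[[X]])$ is even fully Hilbertian, so its absolute Galois group is semi-free. We also prove full Hilbertianity for the quotient fields of all complete Noetherian domains of dimension at least 2 (Corollary \ref{noethcor}). In the local case \cite[Theorem 1.7]{BP} gives this for the maximal purely inseparable extension of the field, and the question for the field itself is raised there.

All of this follows from one criterion. {\it A valued field is Hilbertian if it is the quotient field of an integrally closed subring that is neither bounded nor dense} (Theorem \ref{critth}). Weissauer's theorem is a special case of the version with finitely many absolute values. Conversely, {\it every Hilbertian field is elementarily equivalent to a field of this kind} (Theorem \ref{convth}). This may be compared with the description of ample fields in \cite{JWY}.

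The principle that non-Hilbertian fields satisfy approximation theorems goes back to Weissauer and Klein, and underlies \cite{FP2}. Our proof uses divided differences of algebraic functions near infinity, an idea taken from D\"orge's proof of Hilbert's theorem \cite{Do}. D\"orge concludes from the fact that a small integer is zero. Our rings may contain arbitrarily small elements, and we replace this step by an identity from elimination theory (Lemma \ref{elimlem}). The resulting estimate holds simultaneously over all finite extensions, which is what gives full Hilbertianity.

We do not know whether $\Quot(R[[X]])$ is fully Hilbertian whenever it is Hilbertian. The remaining case is that of a domain of cardinality greater than $2^{\aleph_0}$ which lies in no real valuation ring of its quotient field.

\section{Integrally closed subrings of a valued field}\label{sec2}

Let $F$ be a field equipped with non-trivial, pairwise inequivalent absolute values $|\ |_1,\ldots,|\ |_r$, archimedean or not, where $r\geq1$. Topological terms refer to the norm $\|x\|=\max_i|x|_i$. By weak approximation, the completion $\hat F$ of $F$ is the product of its completions $F_1,\ldots,F_r$. We denote the algebraic closure of $F$ by $\tilde F$.

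An {\bf order} of $F$ is a subring $B$ with $\Quot(B)=F$. We call $B$ {\bf unbounded} if some $x\in B$ satisfies $|x|_i>1$ for all $i$. For $r=1$ this is the usual notion. A subset $\Lam\subseteq B$ is {\bf admissible} if $\|\ \|$ is bounded on $\Lam$, and some $0\neq h\in B$ is divisible in $B$ by all differences of distinct elements of $\Lam$. Finite sets are admissible, and so are bounded sets whose non-zero differences are units of $B$.

The next remark explains the argument in a geometric example. The proofs do not depend on it.

\begin{remark}
Let $B=K\{X\}$ be the Tate algebra with the Gauss norm, and let $t=cX$, where $c\in K$ is very large. Then $t$ is large on the boundary of the unit disc and vanishes at its center. Suppose $f(t+\lam,Y)$ has a root $y_\lam\in B$ for many bounded $\lam\in K$. On the boundary, many of the $y_\lam$ come from a single branch at infinity of the curve $f=0$, so they depend almost polynomially on $\lam$. By the maximum principle the same holds at the center. But there the $y_\lam$ are roots of $f(\lam,Y)|_{X=0}$, which does not involve $c$. Letting $c$ grow, one finds that $f|_{X=0}$ has a polynomial root. In general, an ideal that is not dense will play the role of the center. \qed
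\end{remark}

We begin with the algebraic half of the argument. Let $B$ be an order of $F$, let $d\geq2$ and $e\geq1$, and consider a polynomial
\begin{equation}\label{feq}
f=Y^d+f_1(T)Y^{d-1}+\ldots+f_d(T)\in B[T,Y],\qquad \deg f_j\leq ej.
\end{equation}
Put $m=de+1$, and introduce two polynomials with indeterminate coefficients,
$$P(Z)=\sum_{k<m}p_kZ^k,\qquad Q(Z)=Z^m+\sum_{k<m}q_kZ^k.$$
Write $p=(p',p'')$, where $p'=(p_0,\ldots,p_e)$ and $p''=(p_{e+1},\ldots,p_{m-1})$. Let $\sum_{k<m}\rho_kZ^k$ be the remainder of $f(T+Z,P(Z))$ upon division by $Q(Z)$. Thus $\rho_k=\rho_k(T,q,p)\in B[T,q,p]$.

\begin{lemma}\label{elimlem}
Suppose $f$ has no root in $\tilde F[T]$. Then there exist $0\neq c\in B$, a polynomial $U\in B[q,p'']$ with $U(q,0)=0$, and $H\in B[T,q,p]$, such that
$$c-U\equiv TH \pmod{(\rho_0,\ldots,\rho_{m-1})B[T,q,p]}.$$
\end{lemma}

\begin{proof}
Put $A=F[q,p]$ and $A_0=F[q,p'']$. Let $J$ be the ideal of $A$ generated by the elements $\bar\rho_k=\rho_k(0,q,p)$.

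We claim that $A/J$ is a finite $A_0$-module. Write
$$(p_0+p_1Z+\ldots+p_eZ^e)^d=\sum_{k<m}\eta_k(p')Z^k.$$
This is the part of $f(Z,P(Z))$ of degree $d$ in $p'$, and all other terms have smaller degree in $p'$. Since $Q$ does not involve $p'$, each $\bar\rho_k-\eta_k$ has degree less than $d$ in $p'$. The forms $\eta_k$ have no common zero over $\tilde F$ except $p'=0$. By the Nullstellensatz, every monomial in $p'$ of sufficiently large degree $n$ equals $\sum a_k\eta_k$ for some forms $a_k\in F[p']$ of degree $n-d$. Subtracting $\sum a_k\bar\rho_k$ lowers its degree in $p'$. The claim follows by induction.

Next, $J+p''A=A$. Otherwise this ideal has a zero over $\tilde F$. Such a zero gives $P\in\tilde F[Z]$ of degree at most $e$, and a monic polynomial of degree $m$ that divides $f(Z,P(Z))$. By \eqref{feq}, $f(Z,P(Z))$ has degree at most $de<m$. So it vanishes, contrary to our assumption.

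By Nakayama's lemma there is $U_0\in p''A_0$ such that $1-U_0$ annihilates $A/J$, that is, $1-U_0\in J$. Clearing denominators, we get $c$ and $U=cU_0$ such that $c-U$ is a combination of the $\bar\rho_k$ with coefficients in $B[q,p]$. Finally, $\bar\rho_k\equiv\rho_k$ modulo $T$.
\end{proof}

The analytic half is an estimate for interpolation. It is important that it is uniform, however close the nodes are to one another.

\begin{lemma}\label{interlem}
Let $C$ be a complete valued field, let $m>e$, and let
$$\varphi(T)=\varphi_0(T)+\sum_{n\geq1}\gamma_nT^{-n},$$
where $\varphi_0\in C[T]$ has degree at most $e$, and $|\gamma_n|\leq M^n$ for some $M\geq1$. Let $\lam_1,\ldots,\lam_m\in C$ be distinct with $|\lam_j|\leq M$, and let $t\in C$ satisfy $|t|\geq8M$. If $P=\sum_{k<m}p_kZ^k\in C[Z]$ satisfies $P(\lam_j)=\varphi(t+\lam_j)$ for all $j$, then
$$|p_k|\leq 8mM(1+M)^m/|t|\qquad\text{for each }k>e.$$
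\end{lemma}

\begin{proof}
Subtracting $\varphi_0(t+Z)$ from $P$, we may assume $\varphi_0=0$. Put $x_j=t+\lam_j$, so that $|x_j|\geq|t|/2$. Newton's formula gives
$$P=\sum_{k<m}\delta_k\cdot(Z-\lam_1)\cdots(Z-\lam_k),$$
where $\delta_k$ is the divided difference of $\varphi$ at $x_1,\ldots,x_{k+1}$. The divided difference of $1/(T-z)$ at these points is $(-1)^k/\prod_j(x_j-z)$. Expanding in powers of $z$, we see that the divided difference of $T^{-n}$ is
$$(-1)^k\sum x_1^{-n_1}\cdots x_{k+1}^{-n_{k+1}},$$
summed over positive integers $n_j$ with sum $n+k$. There are at most $2^{n+k}$ terms. Hence $|\delta_k|\leq\sum_{n\geq1}M^n(4/|t|)^{n+k}\leq8M/|t|$. The coefficients of $(Z-\lam_1)\cdots(Z-\lam_k)$ are bounded by $(1+M)^m$, and the assertion follows.
\end{proof}

\begin{proposition}\label{keyprop}
Let $B$ be an integrally closed unbounded order which is not dense in $F$, and let $\Lam\subseteq B$ be admissible. Let $g\in F[T,Y]$ be monic and separable in $Y$, of degree $d\geq2$ in $Y$ and degree $e$ in $T$, with no root in $\tilde F(T)$. Then there is an injective map $\tau\colon\Lam\to F$ with the following property. For every finite extension $E/F$, the polynomial $g(\tau(\lam),Y)$ has a root in $E$ for at most $de\cdot d^{r[E:F]}$ elements $\lam\in\Lam$.
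\end{proposition}

\begin{proof}
There exists $0\neq a\in B$ such that
\begin{equation}\label{aeq}
1\text{ is not in the closure of }aB.
\end{equation}
Otherwise the closure of $B$ in $F$, which is a ring, would contain $1/a$ for all $0\ne a\in B$, and $B$ would be dense.

Note that $e\geq1$, since $g$ has no root in $\tilde F$. As $F$ is infinite, we may choose $\beta\in F$ such that $g(\beta,Y)$ is separable. Choose $0\neq b\in B$ with $b\,g(\beta+S,Y)\in B[S,Y]$, and put
$$f(T,Y)=(bT^e)^d\,g\Big(\beta+\frac1T,\frac{Y}{bT^e}\Big).$$
Then $f$ has the form \eqref{feq} and has no root in $\tilde F[T]$. Put $m=de+1$, and let $c,U,H$ be given by Lemma \ref{elimlem}.

Let $C_i$ be the completion of the algebraic closure of $F_i$. By the implicit function theorem, $g(\beta+S,Y)=\prod_{l=1}^d(Y-\psi_{il}(S))$, where the series $\psi_{il}\in C_i[[S]]$ have positive radii of convergence. Put $\varphi_{il}(T)=bT^e\psi_{il}(1/T)$. These series are of the kind considered in Lemma \ref{interlem}. For all sufficiently large $z\in C_i$ we have
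\begin{equation}\label{brancheq}
f(z,Y)=\prod_{l=1}^d(Y-\varphi_{il}(z)).
\end{equation}

Let $h$ be as in the definition of admissibility, let $s\geq0$ bound the total degree of $H$ in $p$, and choose $x\in B$ with $|x|_i>1$ for all $i$. Put
$$t=a\,c\,h^{(m-1)s}x^N.$$
We fix $N$ so large that for each $i$ the following hold.

(i) For all $\lam\in\Lam$ the element $z=t+\lam$ is non-zero and satisfies \eqref{brancheq}.

(ii) Let $1\leq l\leq d$ and let $\lam_1,\ldots,\lam_m\in\Lam$ be distinct. Let $Q=\prod_j(Z-\lam_j)$, and let $P\in C_i[Z]$ be the polynomial of degree less than $m$ with $P(\lam_j)=\varphi_{il}(t+\lam_j)$. Then the coefficients of $Q$ and $P$ satisfy $|U(q,p'')|_i<|c|_i$.

\noindent Condition (ii) can be met because $q$ is bounded, $U(q,0)=0$, and by Lemma \ref{interlem}, $p''\to0$ as $N\to\infty$, uniformly in the $\lam_j$. Define $\tau(\lam)=\beta+1/(t+\lam)$.

Now let $E/F$ be a finite extension, and let $B_E$ be the integral closure of $B$ in $E$. If $g(\tau(\lam),Y)$ has a root in $E$, then $f(t+\lam,Y)$ has a root $y_\lam\in E$. This polynomial is monic over $B$, so $y_\lam\in B_E$. For each $i$ and each $F$-embedding $\sigma\colon E\to C_i$, choose $l$ with $\sigma(y_\lam)=\varphi_{il}(t+\lam)$. Call the function $(i,\sigma)\mapsto l$ the type of $\lam$. There are at most $d^{r[E:F]}$ types. So it suffices to show that no $m$ distinct elements $\lam_1,\ldots,\lam_m$ have the same type.

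Suppose they do. Put $Q=\prod_j(Z-\lam_j)\in B[Z]$, and let $P\in E[Z]$ be the polynomial of degree less than $m$ with $P(\lam_j)=y_{\lam_j}$. Denote their coefficients by $q$ and $p$. By Lagrange's formula, $h^{m-1}P\in B_E[Z]$. Moreover, $Q$ divides $f(t+Z,P(Z))$, so $\rho_k(t,q,p)=0$ for all $k$. By Lemma \ref{elimlem} and the choice of $t$,
$$c-U(q,p'')=t\,H(t,q,p)\in ac\,B_E.$$
Hence $u=U(q,p'')/c$ satisfies $1-u\in aB_E$. In particular $u\in B_E$, and $1-u^n\in aB_E$ for all $n\geq1$. Since $B$ is integrally closed, it follows that
$${\rm N}_{E/F}(1-u^n)\in aB\qquad\text{for all }n\geq1.$$
On the other hand, the $\lam_j$ have the same type, so (ii) applies to $\sigma(P)$ for every $i$ and every $\sigma\colon E\to C_i$. It gives $|\sigma(u)|_i<1$. The norm of $1-u^n$ is a fixed power of $\prod_\sigma(1-\sigma(u)^n)$, so it tends to $1$ in each $F_i$. This contradicts \eqref{aeq}.
\end{proof}

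\begin{theorem}\label{critth}
Suppose $F$ has an integrally closed unbounded order $B$ which is not dense. Then $F$ is Hilbertian. If in addition $B$ has an admissible subset of cardinality $\card F$, then $F$ is fully Hilbertian.
\end{theorem}

\begin{proof}
Let $f\in F[T,Y]$ be irreducible, and separable of degree $n$ in $Y$. We may assume $n\geq2$. Rescaling $Y$ by the leading coefficient, and disregarding the finitely many zeros of that coefficient, we may also assume that $f$ is monic in $Y$. Let $y_1,\ldots,y_n$ be its roots over $F(T)$. For each non-empty proper subset $I$ of $\{1,\ldots,n\}$ put $f_I=\prod_{j\in I}(Y-y_j)$.

Call $I$ exceptional if $f_I\in\tilde F[T,Y]$. In that case $f_I\notin F[T,Y]$. Expanding its coefficients in an $F$-basis of $\tilde F$ that contains $1$, we see that $f_I(\tau,Y)\in F[Y]$ for only finitely many $\tau\in F$. If $f$ is absolutely irreducible, no $I$ is exceptional.

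The coefficients of $f_I$ are integral over $F[T]$. So for each non-exceptional $I$ we can choose a coefficient $z_I$ of $f_I$ outside $\tilde F(T)$. Let $g\in F[T,Y]$ be the product of the distinct minimal polynomials of the $z_I$ over $F(T)$. It is monic and separable in $Y$. It has no root in $\tilde F(T)$, because $\tilde F(T)/F(T)$ is normal. If $g=1$, all $I$ are exceptional, and what follows holds without Proposition \ref{keyprop}. Otherwise that proposition applies to $g$.

For $\tau\in F$, extend $T\mapsto\tau$ to an $\tilde F$-homomorphism $\tilde F[T,y_1,\ldots,y_n]\to\tilde F$. If $f(\tau,Y)$ is reducible over a field $F\subseteq L\subseteq\tilde F$, then some $f_I$ is mapped into $L[Y]$. Thus either $g(\tau,Y)$ has a root in $L$, or $f_I(\tau,Y)\in L[Y]$ for an exceptional $I$.

Apply Proposition \ref{keyprop} to arbitrarily large finite sets $\Lam\subseteq B$, with $E=F$. Its bound does not depend on $\Lam$, so $g(\tau,Y)$ has no root in $F$ for infinitely many $\tau\in F$. For all but finitely many of these, $f(\tau,Y)$ is irreducible. Hence $F$ is Hilbertian.

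Now let $f$ be absolutely irreducible, and apply Proposition \ref{keyprop} to an admissible set $\Lam$ of cardinality $\kappa=\card F$. By induction on $\alp<\kappa$ we choose $\lam_\alp\in\Lam$ and a root $w_\alp$ of $f(\tau(\lam_\alp),Y)$, such that this polynomial is irreducible over $L_\alp=F(w_\gamma:\gamma<\alp)$. If $\alp$ is finite, so is $L_\alp/F$. Otherwise $L_\alp$ is a union of $\card\alp$ finite extensions of $F$. In both cases $g(\tau(\lam),Y)$ has a root in $L_\alp$ for fewer than $\kappa$ elements $\lam$, so $\lam_\alp$ exists. The fields $F(w_\alp)$ are linearly disjoint over $F$.
\end{proof}

The first case of the following corollary is Weissauer's theorem.

\begin{corollary}\label{weiscor}
Let $D$ be a domain and let $0\ne\pi\in D$. Suppose one of the following holds.

{\rm(a)} $D$ is a generalized Krull domain, and $\pi$ lies in a prime ideal $\frq$ of height at least $2$.

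{\rm(b)} $D$ is integrally closed, $\pi D$ is a non-maximal prime ideal, and $\bigcap_n\pi^nD=0$.

\noindent Then, for suitable absolute values on $\Quot(D)$, the order $D[1/\pi]$ is integrally closed, unbounded and not dense. In particular $\Quot(D)$ is Hilbertian.
\end{corollary}

\begin{proof}
In case (a), let $v_1,\ldots,v_r$ be the inequivalent valuations of the defining family that are positive at $\pi$. Their centers have height 1, so by prime avoidance some $a\in\frq$ lies in none of them. In case (b), let $r=1$, let $v_1$ be the $\pi$-adic valuation, and let $a\in D$ be a non-zero non-unit modulo $\pi$. In both cases $v_i(a)=0<v_i(\pi)$, we have $aD+\pi D\neq D$, and
$$D=\{z\in D[1/\pi] : v_i(z)\geq0\text{ for all }i\}.$$
Clearly $D[1/\pi]$ is integrally closed and unbounded. If it were dense, some $z\in D[1/\pi]$ would satisfy $v_i(1-az)\geq v_i(\pi)$ for all $i$. Then $v_i(z)=0$, so both $z$ and $(1-az)/\pi$ would lie in $D$. This gives $1\in aD+\pi D$, a contradiction.
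\end{proof}

\begin{theorem}\label{convth}
A field is Hilbertian if and only if it is elementarily equivalent to a field with an absolute value and an integrally closed order that is neither bounded nor dense.
\end{theorem}

\begin{proof}
Hilbertianity is expressed by a set of first order sentences, so the condition is sufficient by Theorem \ref{critth}.

Let $K_0$ be Hilbertian. By the criterion of Gilmore and Robinson \cite[\S15.1]{FJ}, every Hilbertian field $K$ has an elementary extension $K'$, and an element $t\in K'$ transcendental over $K$, such that $K(t)$ is separably closed in $K'$. We thus get an elementary chain $K_0\subseteq K_1\subseteq\ldots$ with $K_n(t_n)$ separably closed in $K_{n+1}$. Its union $F$ is an elementary extension of $K_0$.

Give $K_0$ the trivial absolute value. Having defined $|\ |$ on $K_n$, extend it to $K_n(t_n)$ by $|\sum a_jt_n^j|=\max_j 2^j|a_j|$, and then to $K_{n+1}$ in any way. Put
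$$B_0=K_0,\qquad B_{n+1}=B_n+t_nK_n[t_n]\subseteq K_{n+1},\qquad B=\bigcup_nB_n.$$
Then $B$ is an unbounded order of $F$. We show that its integral closure is not dense.

First, if $x\in K_n$ is integral over $B_n$, then $x^q\in B_n$ for some power $q$ of the characteristic exponent. This is clear for $n=0$. If $x\in K_{n+1}$ is integral over $B_{n+1}$, then some $x^q$ lies in $K_n(t_n)$, hence in $K_n[t_n]$. Its constant term is integral over $B_n$. By induction, after enlarging $q$ this term lies in $B_n$, so $x^q\in B_{n+1}$.

Second, if $z\in B_{n+1}$ has constant term $z_0\in B_n$, then $|z-y|\geq|z_0-y|$ for all $y\in K_n$. So the distance from $t_0^{-q}\in K_1$ to $B$ equals its distance to $B_1=K_0[t_0]$, which is $2^{-q}$.

Thus each $x\in F$ that is integral over $B$ satisfies $|x-t_0^{-1}|^q=|x^q-t_0^{-q}|\geq2^{-q}$ for a suitable $q$. That is, $|x-t_0^{-1}|\geq\frac12$.
\end{proof}

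\section{Quotient fields of complete domains}

We keep the notation of Section \ref{sec2}. For complete orders we can drop the assumption of integral closedness. The case $r=1$ of the following theorem is the dichotomy stated in the introduction.

\begin{theorem}\label{dichth}
Let $B$ be an unbounded order of $F$ which is complete with respect to $\|\ \|$. The following are equivalent.

{\rm(a)} $F$ is not Hilbertian.

{\rm(b)} $\bigcap_na^nB\neq0$ for every $0\neq a\in B$.

{\rm(c)} $r=1$, and $F$ is separably closed in its completion.
\end{theorem}

\begin{proof}
Note that for each $0\neq b\in B$ the set $b^{-1}B$ is complete, hence closed in $\hat F$.

(a)$\Rightarrow$(b). By Theorem \ref{critth}, the integral closure of $B$ is dense in $F$. Given $0\neq a\in B$, we can therefore choose $z\in F$, integral over $B$, such that $u=1-az$ satisfies $\|u\|<1$. The ring $B[z]$ is a finite $B$-module, so $B[z]\subseteq b^{-1}B$ for some $0\neq b\in B$. The closure of $B[z]$ is then a ring contained in $b^{-1}B$. It contains $z\sum_{k\geq0}u^k=1/a$. Hence $b/a^n\in B$ for all $n$.

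(b)$\Rightarrow$(c). Let $w\in F[Y]$ be a separable polynomial with a root $\theta\in\hat F$. We show that $\theta\in F$. Write $w(Y)=(Y-\theta)w_1(Y)$. Then $w_1(\theta)=w'(\theta)$ is a unit of $\hat F$. So there is $\delta>0$ such that, for all $x,x_0\in F$ within distance $\delta$ of $\theta$, we have $w'(x_0)\neq0$ and $\|1-w_1(x)/w'(x_0)\|\leq\frac12$. Fix such an $x_0$, and put $x_{k+1}=x_k-w(x_k)/w'(x_0)$. Then
$$x_{k+1}-\theta=(x_k-\theta)\big(1-w_1(x_k)/w'(x_0)\big),$$
so $x_k\to\theta$. Choose $0\neq a\in B$ such that $B[1/a]$ contains $x_0$, $1/w'(x_0)$ and the coefficients of $w$. Then it contains every $x_k$. By (b), $B[1/a]\subseteq b^{-1}B$ for some $0\ne b\in B$. Hence $\theta\in b^{-1}B\subseteq F$.

Taking $w=Y^2-Y$, we find that $\hat F$ has no non-trivial idempotents. So $r=1$, and (c) follows.

(c)$\Rightarrow$(a). If the absolute value is non-archimedean, $F$ is Henselian, hence not Hilbertian \cite[Lemma 15.5.4]{FJ}. Otherwise $F$ is real closed or algebraically closed of characteristic 0, and $Y^2-\tau^2-1$ has a root in $F$ for each $\tau\in F$.
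\end{proof}

To pass to Galois groups we use three known results. Solutions of embedding problems are always meant to be surjective.

(G1) The quotient field of a domain is ample if the domain is complete with respect to a non-zero proper ideal \cite{Pop2}, or with respect to a norm that defines a non-discrete topology \cite{FP1}.

(G2) Every finite split embedding problem over an ample Hilbertian field is solvable \cite{Pop1}.

(G3) If $F$ is ample and fully Hilbertian, then $\Gal(F)$ is semi-free of rank $\card F$. That is, it has this rank, and every non-trivial finite split embedding problem over $F$ has $\card F$ independent solutions \cite[Theorem 1.6]{BP}.

\begin{corollary}\label{galcor}
Let $B$ be a complete order of $F$ with a unit $\pi$ such that $\|\pi\|<1$. Suppose $\bigcap_na^nB=0$ for some $0\neq a\in B$. Then $F$ is Hilbertian, and every finite split embedding problem over $F$ is solvable. Suppose further that $\card F=2^{\aleph_0}$, or that $\pi$ lies in a subfield $K\subseteq B$ with $\card K=\card F$. Then $F$ is fully Hilbertian, and $\Gal(F)$ is semi-free of rank $\card F$.
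\end{corollary}

\begin{proof}
The order $B$ contains $1/\pi$, so it is unbounded. The first assertion follows from Theorem \ref{dichth}, (G1) and (G2). The proof of (a)$\Rightarrow$(b) above shows that the integral closure of $B$ is not dense. By Theorem \ref{critth} and (G3), it remains to find a bounded set $\Lam\subseteq B$ of cardinality $\card F$ whose non-zero differences are units.

Replacing $\pi$ by a power, assume $\|\pi\|<\frac12$. In the first case take the sums $\sum_{n\ge0}\epsilon_n\pi^n$ with $\epsilon_n\in\{0,1\}$. The sums given by two distinct sequences differ by $\pm\pi^n(1+u)$ with $u\in B$ and $\|u\|<1$, which is a unit. In the second case take $\Lam=\{x\in K:\|x\|\leq1\}$. This set is infinite and $K=\bigcup_n\pi^{-n}\Lam$, so $\card\Lam=\card K$.
\end{proof}

\begin{example}
Let $K$ be complete with respect to a non-trivial non-archimedean absolute value, and let $B=K\langle T_1^{1/p^\infty},\ldots,T_n^{1/p^\infty}\rangle$, $n\geq1$, with the Gauss norm. This norm is multiplicative, $\bigcap_kT_1^kB=0$, and $\card B=(\card K)^{\aleph_0}=\card K$. So $\Quot(B)$ is fully Hilbertian, and its absolute Galois group is semi-free of rank $\card K$. \qed
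\end{example}

In the sequel, adic completeness includes separatedness.

\begin{corollary}\label{primecor}
Let $D$ be a domain which is $\pi$-adically complete for a prime element $\pi$. If $\bigcap_na^nD=0$ for some $a\in D\setminus\pi D$, then $\Quot(D)$ is Hilbertian. Otherwise $\Quot(D)$ is Henselian with respect to the $\pi$-adic valuation.
\end{corollary}

\begin{proof}
Let $v$ be the $\pi$-adic valuation and put $B=D[1/\pi]$. Then $\pi^nD=\{x\in B:v(x)\geq n\}$, so $B$ is a complete unbounded order. Every non-zero element of $B$ is a unit multiple of an element of $D\setminus\pi D$. For $a,b\in D\setminus\pi D$ we have $b\in a^nB$ if and only if $b\in a^nD$. Similarly, for $a\in D\setminus\pi D$ the ideal $\bigcap_n a^nD$ is either zero or not contained in $\pi D$. Now apply Theorem \ref{dichth}.
\end{proof}

\begin{corollary}\label{noethcor}
Let $D$ be a Noetherian domain of dimension at least $2$, complete with respect to a non-zero ideal $I$. Then $F=\Quot(D)$ is fully Hilbertian, and $\Gal(F)$ is semi-free of rank $\card F$.
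\end{corollary}

\begin{proof}
Choose $0\neq\pi\in I$ and a maximal ideal $\frm$ of height at least 2. By completeness $I\subseteq\frm$. The integral closure of $D$ is a Krull domain, by the Mori--Nagata theorem. By going up, it has a prime of height at least 2 over $\frm$. Let $A$ be its localization at that prime. By Corollary \ref{weiscor}(a), the order $B=A[1/\pi]$ satisfies the hypothesis of Theorem \ref{critth}.

Let $S\subseteq D$ be a set of representatives of $D/\frm$, and let $\Lam\subseteq D$ consist of the sums $\sum_{n\geq0}s_n\pi^n$ with $s_n\in S$. The sums given by two distinct sequences differ by $\pi^n$ times an element of $D\setminus\frm$, for some $n$, and this is a unit of $B$. So $\Lam$ is admissible of cardinality $(\card S)^{\aleph_0}$. Since $D$ embeds in its $\frm$-adic completion, $\card F\leq(\card S)^{\aleph_0}$. Conclude by Theorem \ref{critth}, (G1) and (G3).
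\end{proof}

Some condition on $\pi$ is needed in Corollary \ref{primecor}.

\begin{example}\label{counterex}
There is a domain $A$, complete with respect to a non-zero principal ideal $\pi A$, whose quotient field is not Hilbertian and has no non-trivial Henselian valuation.

We construct an increasing chain of $\pi$-adically complete domains $A_\alp$, $\alp<\omega_1$, starting with $A_0=\mathbb F_5[[\pi]]$, together with compatible ring retractions $A_\beta\to A_\alp$ for $\alp\leq\beta$. Write $K_\alp=\Quot(A_\alp)$. We also ensure that a non-cube of $K_\alp$ remains a non-cube in every later $K_\beta$.

Given $A_\alp$, choose a square root $\sqrt a$ and a variable $Z_a$ for each $a\in A_\alp$. Put $E=K_\alp(\sqrt a:a\in A_\alp)$. Let $E[[Z]]$ be the domain of all formal sums $\sum c_\nu Z^\nu$ over monomials in the $Z_a$. Let $A_{\alp+1}$ be the subring defined by the conditions
$$c_\nu\in A_\alp[\sqrt a: Z_a\text{ divides }Z^\nu].$$
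Each of these coefficient rings is a finite torsion-free $A_\alp$-module. It is thus both a quotient and a submodule of finite free modules, so it is $\pi$-adically complete. Hence so is their product $A_{\alp+1}$. The retraction is the constant term. A non-cube $u\in K_\alp$ is a non-cube in $E$, since finite subextensions of $E/K_\alp$ have 2-power degree. If $g^3=uh^3$ with $g,h\in E[[Z]]$ and $h\ne0$, set all but finitely many variables to $0$, keeping $h\ne0$, and compare the lexicographically lowest terms. This makes $u$ a cube in $E$. So $u$ is a non-cube in $K_{\alp+1}$.

For a limit ordinal $\beta<\omega_1$, let $A_\beta=\varprojlim_{\alp<\beta}A_\alp$ along the retractions. This is a domain. It is $\pi$-adically complete, being the kernel of a map between $\pi$-adically complete modules without $\pi$-torsion. An equation $u_1g^3=u_2h^3$ in $A_\beta$, with $u_1,u_2\in A_\alp$ and $h\neq0$, retracts to such an equation in some $A_\gamma$ with $\alp\leq\gamma<\beta$. So non-cubes are again preserved.

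Put $A=\bigcup_{\alp<\omega_1}A_\alp$. The retractions give $\pi^nA\cap A_\alp=\pi^nA_\alp$, and every sequence in $A$ lies in some $A_\alp$. Hence $A$ is $\pi$-adically complete. Each $a\in A_\alp$ is the square of $(\sqrt aZ_a)/Z_a\in K_{\alp+1}$. So all elements of $\Quot(A)$ are squares, and this field is not Hilbertian.

Suppose $w$ is a non-trivial Henselian valuation of $\Quot(A)$. Choose $\alp$ and $0\neq x\in K_\alp$ with $w(x)>0$. Let $Z,Z'$ be two of the variables used to define $A_{\alp+1}$, with $w(Z)\geq w(Z')$. By Hensel's lemma $1+xZ/Z'$ is a cube in $\Quot(A)$, hence in $K_{\alp+1}$. But its $Z'$-adic valuation is $-1$, a contradiction. \qed
\end{example}

\section{Power series over an arbitrary domain}

Let $R$ be a domain with quotient field $K$, and put $F=\Quot(R[[X]])$. Then $\card F=(\card R)^{\aleph_0}$. Consider the condition
\begin{equation}\tag{$*$}
\bigcap_na^nR=0\ \text{ for some }0\neq a\in R.
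\end{equation}
Its relevance to the field $F$ was observed by Sheldon \cite{Sh}. It holds if $R$ lies in the ring of a non-trivial real valuation of $K$. It also holds if $R\ne K$ is completely integrally closed.

\begin{lemma}\label{reslem}
Let $(D,\pi)$ be either $(R[[X]],X)$ or, if $R$ is perfect of characteristic $p$, the Witt ring $(W(R),p)$. Let $a\in D$ have residue $a_0\neq0$ in $R=D/\pi D$. Then $\bigcap_na^nD=0$ if and only if $\bigcap_na_0^nR=0$. Consequently $\Quot(D)$ is Hilbertian if $(*)$ holds, and Henselian otherwise.
\end{lemma}

\begin{proof}
Let $0\neq b\in\bigcap_na^nD$. Since $\pi$ is prime and does not divide $a$, we may divide $b$ by a power of $\pi$ and assume that $b\notin\pi D$. The residue of $b$ is then a non-zero element of $\bigcap_na_0^nR$.

Conversely, let $0\neq b_0\in\bigcap_na_0^nR$. Put $R'=R[1/a_0]$, so that $b_0R'\subseteq R$. Let $D'$ be $R'[[X]]$ or $W(R')$, and let $b$ be $b_0$ or its Teichm\"uller lift, respectively. Then $bD'\subseteq D$ and $a$ is a unit of $D'$. Hence $b/a^n\in D$ for all $n$.

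The last assertion follows from Corollary \ref{primecor}.
\end{proof}

To get full Hilbertianity in large cardinalities we use a different absolute value. It comes from an embedding into a Tate algebra, which is a variant of the substitution $X\mapsto aX$ of Paran and Temkin \cite{PT}.

\begin{proposition}\label{valprop}
Suppose $K$ has a non-trivial non-archimedean absolute value such that $|a|\leq1$ for all $a\in R$. Then $F$ is fully Hilbertian.
\end{proposition}

\begin{proof}
Choose $\varpi\in R$ with $0<|\varpi|<1$. Let $A=\hat K\{Z\}$ be the Tate algebra over the completion of $K$. Its Gauss norm $\|\ \|$ is multiplicative. By Weierstrass preparation every non-zero element of $A$ is a unit times a polynomial, and $A$ is factorial \cite[\S5.2]{BGR}. Hence the substitution $Z\mapsto1+\varpi Z$ is injective on $A$. Composing it with $X\mapsto\varpi Z$, we get an embedding
$$R[[X]]\longrightarrow A,\qquad X\mapsto\varpi(1+\varpi Z).$$
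Its image lies in the unit ball, and $X$ becomes a unit of norm $|\varpi|$.

View $F$ as a subfield of $\Quot(A)$, with the absolute value $\|\ \|$, and put $B=F\cap A$. This is an integrally closed order of $F$. It contains $1/\varpi$, so it is unbounded. It contains $Z=(X-\varpi)/\varpi^2$, and $\|1-Zy\|\geq1$ for all $y\in A$. So $1/Z$ is not in the closure of $B$. By Theorem \ref{critth}, it remains to find an admissible set of cardinality $\card F$.

For each $n\geq1$, choose a maximal subset $S_n\subseteq R$ whose distinct elements are at distance at least $|\varpi|^n$. Every element of $R$ is at distance less than $|\varpi|^n$ from an element of $S_n$, so $\card R\leq\prod_n\card S_n$. Choose a sequence $n_0,n_1,\ldots$ of positive integers in which each positive integer occurs infinitely often. Put $k_0=0$ and $k_{j+1}=k_j+n_j+1$, and let
$$\Lam=\Big\{\sum_{j\geq0}s_jX^{k_j}: s_j\in S_{n_j}\Big\}\subseteq R[[X]].$$
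This set is bounded, and $\card\Lam=(\prod_n\card S_n)^{\aleph_0}=\card F$. The difference of two distinct elements of $\Lam$ has the form
$$(s-s')X^{k_j}\Big(1+\frac{X^{n_j+1}y}{s-s'}\Big),$$
with distinct $s,s'\in S_{n_j}$ and $y\in R[[X]]$. The fraction lies in $A$ and has norm at most $|\varpi|$. So the difference is a unit of $A$, hence of $B$. Thus $\Lam$ is admissible.
\end{proof}

\begin{remark}
Condition $(*)$ is strictly weaker than the hypothesis of Proposition \ref{valprop}, even for completely integrally closed domains. Let $G$ be the lattice-ordered group of measurable functions $[0,1]\to\mathbb Z$ modulo null sets. By the Krull--Jaffard--Ohm theorem \cite[\S18]{Gi}, $G$ is the group of divisibility of a B\'ezout domain $R$. If $g\geq0$ and the multiples $ng$ are bounded above in $G$, then $g=0$. So $\bigcap_na^nR=0$ for every non-unit $a$, and $R$ is completely integrally closed.

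A non-trivial real valuation, non-negative on $R$, would give an order preserving homomorphism $v\colon G\to\mathbb R$ with $v(g)>0$ for some $g\geq0$. For each $n$ there would be an interval of length $2^{-n}$ whose characteristic function $\chi_n$ satisfies $v(2^ng\chi_n)\geq v(g)$. The sum $\sum_n2^ng\chi_n$ is finite almost everywhere, and its value under $v$ would exceed every multiple of $v(g)$. This is impossible. \qed
\end{remark}

\begin{theorem}\label{mainth}
Let $R$ be a domain with quotient field $K$, and let $F=\Quot(R[[X]])$.

{\rm(i)} If $(*)$ fails, then $F$ is Henselian, hence not Hilbertian, and $\Gal(F)\cong\Gal(K((X)))$.

{\rm(ii)} If $(*)$ holds, then $F$ is Hilbertian, and every finite split embedding problem over $F$ is solvable.

{\rm(iii)} Suppose that $(*)$ holds and $\card R\leq2^{\aleph_0}$, or that $R$ lies in the ring of a non-trivial real valuation of $K$. Then $F$ is fully Hilbertian, and $\Gal(F)$ is semi-free of rank $(\card R)^{\aleph_0}$.

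In particular, {\rm(iii)} applies to every generalized Krull domain $R\neq K$. It also applies to $\Quot(R_0[[X_1,\ldots,X_n]])$ for every domain $R_0$ and every $n\geq2$.
\end{theorem}

\begin{proof}
In case (i), Lemma \ref{reslem} shows that $F$ is Henselian for the $X$-adic valuation. Since $K(X)\subseteq F\subseteq K((X))$, the completion of $F$ is $K((X))$. The two absolute Galois groups agree by Krasner's lemma.

Part (ii) follows from Lemma \ref{reslem}, (G1) and (G2).

In the first case of (iii) we have $\card F=2^{\aleph_0}$, and Corollary \ref{galcor} applies to $B=R[[X]][1/X]$ with $\pi=X$. In the second case apply Proposition \ref{valprop}, (G1) and (G3).

Finally, a generalized Krull domain lies in the ring of each of its defining valuations, and $R_0[[X_1,\ldots,X_{n-1}]]$ lies in the ring of the $X_1$-adic valuation.
\end{proof}

\end{document}
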